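\documentclass[oneside, a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cp}{\mathcal{C}_{p}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lact}{\mathbin{\triangleright}}
\newcommand{\ld}[1]{{}^{\vee}#1}
\newcommand{\rd}[1]{#1^{\vee}}
\newcommand{\ihom}[1]{\lfloor #1\rfloor}
\newcommand{\homa}{\operatorname{Hom}_{A}}
\newcommand{\modca}{\operatorname{mod}_{\mathcal{C}}(A)}
\newcommand{\Ann}{\operatorname{Ann}}
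\newcommand{\im}{\operatorname{Im}}
\newcommand{\radca}{\operatorname{Rad}_{A}^{\mathcal{C}}}
\newcommand{\iradc}{\mathtt{Rad}^{\mathcal{C}}}

\begin{document}

\title{Exactness of simple algebras via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier, Stroi\'nski and Zorman proved that the exact algebras in a finite tensor category are the finite products of simple algebras, or equivalently the algebras with zero radical. We give a short, self-contained proof of their theorem, over any field. It rests on maximising one ratio of Frobenius--Perron dimensions over the simple modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\Bbbk$ and a finite tensor category $\cC$ over it. An algebra $A$ in $\cC$ is \emph{exact} if tensoring an $A$-module with a projective object of $\cC$ always produces a projective $A$-module. Etingof and Ostrik conjectured in \cite[Conjecture~B.6]{EO} that simple algebras are exact, and noted that for representations of a finite-dimensional Hopf algebra this follows from a theorem of Skryabin \cite[Theorem~3.5]{Sk1}. The conjecture was settled by Coulembier, Stroi\'nski and Zorman \cite{CSZ}. Here we reprove their main theorem using only Perron's theorem on positive matrices and the basic properties of duals, projective objects and internal homs.

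\subsection*{A maximum principle}

Write $d$ for the Frobenius--Perron dimension and $\ihom{-,-}$ for the internal hom of $A$-modules. The whole difficulty is concentrated in the following statement, Proposition~\ref{prop:key}:
\begin{quote}
If $L$ is a faithful simple $A$-module, then the ratio $d(\ihom{L,M})/d(M)$ is the same for all non-zero $A$-modules $M$.
\end{quote}
The ratio attains its maximum at a simple module, and the maximum is inherited by tensor multiples, submodules and quotients. These operations lead from the maximising module to $L$, from $L$ to $A$, and from $A$ to every module. Since the constant ratio is non-zero, $A$ is simple. Since $d$ is additive, $\ihom{L,-}$ is exact. The usual arguments for Artinian rings then give the full result, in which $\iradc(A)$ is the radical defined in \cite{CSZ} and recalled in Definition~\ref{def:rad}.

\begin{theorem*}[Theorem~\ref{thm:main}; {\cite[Theorem~7.1]{CSZ}}]
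For an algebra $A$ in $\cC$, each of the conditions below implies the others:
\begin{enumerate}[label=(\roman*)]
\item $A$ is exact;
\item $\iradc(A)=0$;
\item the only nilpotent ideal of $A$ is $0$;
\item $A$ is isomorphic to a product of finitely many simple algebras.
\end{enumerate}
\end{theorem*}

\subsection*{Relation to earlier work}

The proof in \cite{CSZ} has three main components. The first is a multiplicative bijection between the ideals of $A$ and the $\cp$-stable ideals in the category of free projective modules, constructed through mixed subfunctors. The second is the stability of certain projective covers under tensoring. This is imported from \cite{St}, builds on \cite{MM,KMMZ}, and uses an idempotent in a real Grothendieck semiring. The third is a separate argument splitting an exact algebra into simple factors. D\'ecoppet and Stroi\'nski \cite{DS} have extended this machinery to a class of pre-tensor categories. The proof below needs none of the three components, and it uses no result of \cite{CSZ}.

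The idea of an extremal simple module is Skryabin's. In the Hopf-algebraic setting he chooses a maximal ideal at which the normalised rank of a module is largest, see \cite{Sk1} and the survey \cite{Sk2}. Our ratio is a substitute for that rank which needs no fibre functor, and the simplicity assertion in Corollary~\ref{cor:simple} is an analogue of \cite[Proposition~3.7]{Sk1}. Coulembier and Heng \cite[Lemma~3.11]{CH} also use Frobenius--Perron dimensions to turn inequalities into equalities in a module category, in their case by a weighted summation. They point out that one can measure a module by the dimension of its underlying object, as we do. The treatment of annihilators follows classical ring theory. The contribution of this note is the proof of Proposition~\ref{prop:key} and the reduction of the entire theorem to it.

\subsection*{Structure}

Section~\ref{sec:prelim} collects standard material, and Section~\ref{sec:max} proves the maximum principle and the Etingof--Ostrik conjecture. Section~\ref{sec:nil} treats the greatest nilpotent ideal. Its second half serves only to match this ideal with the definition of the radical in \cite{CSZ}. The theorem is assembled in Section~\ref{sec:main}.

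\section{Preliminaries}\label{sec:prelim}

\subsection{Finite tensor categories}

Our conventions are those of \cite{CSZ}. Thus $\cC$ is a rigid monoidal $\Bbbk$-linear category with $\operatorname{End}(\unit)=\Bbbk$, and as a linear category it is equivalent to the finite-dimensional modules over a finite-dimensional algebra. The duals $\ld{V}$ and $\rd{V}$ come with coevaluations $\unit\to V\otimes\ld{V}$ and $\unit\to\rd{V}\otimes V$. We use the following basic facts, see \cite[Sections~4.2, 4.3 and~6.1]{EGNO}. The tensor product is exact in each variable. The unit is simple, so the coevaluations of a non-zero object are monic. The class $\cp$ of projective objects is closed under duals and under tensoring with arbitrary objects.

The next lemma constructs the Frobenius--Perron dimension \cite[Sections~3.3 and~4.5]{EGNO}. We recall the standard proof, to show that it works over any field.

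\begin{lemma}\label{lem:FP}
There is a real-valued function $d$ on the objects of $\cC$ which is additive on short exact sequences, is positive on non-zero objects, and satisfies $d(V\otimes X)=d(V)d(X)$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be the simple objects and $W$ their direct sum. As $X_j$ embeds in $X_i\otimes(\ld{X_i}\otimes X_j)$, all the composition multiplicities $[X_i\otimes W:X_j]$ are positive. By Perron's theorem, the matrix they form has an eigenvalue $\lambda$ whose eigenspace is spanned by one vector with positive entries. In other words, the additive functions $f$ satisfying $f(-\otimes W)=\lambda f$ are the multiples of a single one, $d$, which is positive on non-zero objects and has $d(\unit)=1$. The function $d(V\otimes-)$ is such an $f$, and evaluating at $\unit$ shows that it equals $d(V)d$.
\end{proof}

\subsection{Modules and internal homs}

Let $A$ be an algebra in $\cC$ with unit $\eta$. A \emph{module} is an object of the abelian category $\modca$ of right $A$-modules in $\cC$, and $d(M)$ is the dimension of the object underlying $M$. For $V\in\cC$, we write $V\lact M$ for $V\otimes M$ with $A$ acting on the second factor. There are natural isomorphisms
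\begin{equation}\label{eq:adj}
\homa(V\lact A,M)\cong\cC(V,M),\qquad
\homa(V\lact M,N)\cong\homa(M,\rd{V}\lact N).
\end{equation}
Morphisms that correspond under the second one are called \emph{mates}. By the first, a projective generator $P$ of $\cC$ gives a projective generator $P\lact A$ of $\modca$. This module has finite length, so there are only finitely many simple modules up to isomorphism. Exactness of $A$ means that $P\lact M$ is projective for all $P\in\cp$ and all modules $M$.

For a module $X$, the exact functor $-\lact X$ has a right adjoint $\ihom{X,-}\colon\modca\to\cC$, the \emph{internal hom} \cite[Section~7.9]{EGNO}:
\[
\cC(V,\ihom{X,M})\cong\homa(V\lact X,M).
\]

\begin{lemma}\label{lem:ihom}
Let $X$, $M$ and $L$ be modules, with $L$ simple.
\begin{enumerate}[label=(\alph*)]
\item\label{ih:a} The functor $\ihom{X,-}$ is left exact. If it is exact, then $P\lact X$ is projective for all $P\in\cp$.
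\item\label{ih:b} We have $\ihom{X,V\lact M}\cong V\otimes\ihom{X,M}$ for all $V\in\cC$.
\item\label{ih:c} If $\ihom{L,M}\neq0$, then $L$ embeds in $V\lact M$ for some $V\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{ih:a} is immediate from the defining adjunction. In \ref{ih:b}, both objects represent the functor $U\mapsto\homa((\ld{V}\otimes U)\lact X,M)$. For \ref{ih:c}, the identity of $U=\ihom{L,M}$ corresponds to a non-zero morphism $U\lact L\to M$. Its mate $L\to\rd{U}\lact M$ is non-zero, hence monic.
\end{proof}

\subsection{Ideals and annihilators}

An \emph{ideal} of $A$ is a subbimodule, and $A$ is \emph{simple} if it has exactly two ideals. The zero algebra counts as the empty product. For subobjects $U\subseteq A$ and $N\subseteq M$, where $M$ is a module, let $NU$ be the image of $N\otimes U$ under the action. Exactness of $\otimes$ gives
\[
(NU)U'=N(UU'),\qquad (V\lact M)U=V\otimes MU,\qquad f(MU)=f(M)U,
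\]
for $U'\subseteq A$, $V\in\cC$ and any module morphism $f$ out of $M$.

The action $M\lact A\to M$ is an epimorphism of modules. Its mate is a module morphism
\[
\alpha_M\colon A\longrightarrow\rd{M}\lact M,
\]
whose kernel we call the \emph{annihilator} $\Ann(M)$. By naturality of mates in $\cC$, a subobject $U\subseteq A$ lies in $\Ann(M)$ if and only if $MU=0$. Hence $\Ann(M)$ is an ideal, and it is proper when $M\neq0$. We call $M$ \emph{faithful} if $\Ann(M)=0$, that is, if $\alpha_M$ is monic. Every module $M$ is a faithful module over $A/\Ann(M)$, with the same submodules.

\section{Algebras with a faithful simple module}\label{sec:max}

\begin{proposition}\label{prop:key}
Let $L$ be a faithful simple module. There is a constant $c>0$ such that $d(\ihom{L,M})=c\,d(M)$ for every module $M$.
\end{proposition}

\begin{proof}
Among the finitely many simple modules, choose $S$ for which
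\[
c=d(\ihom{L,S})/d(S)
\]
is largest. We have $c>0$, because $\id_L\neq0$ gives $\ihom{L,L}\neq0$. Put
\[
\delta(M)=c\,d(M)-d(\ihom{L,M}).
\]
For a submodule $N\subseteq M$ and an object $V\in\cC$, Lemma~\ref{lem:ihom}\ref{ih:a} and~\ref{ih:b} give
\[
\delta(M)\geq\delta(N)+\delta(M/N),\qquad \delta(V\lact M)=d(V)\,\delta(M).
\]
By the choice of $c$, the function $\delta$ is non-negative on simple modules, and so on all modules by induction on length. Consequently, if $\delta(M)=0$, then $\delta$ vanishes on every submodule and every quotient of every $V\lact M$.

Now $\delta(S)=0$ and $\ihom{L,S}\neq0$. For an arbitrary module $M$, we have module morphisms
\[
L\hookrightarrow V\lact S,\qquad A\hookrightarrow\rd{L}\lact L,\qquad M\lact A\twoheadrightarrow M.
\]
The first comes from Lemma~\ref{lem:ihom}\ref{ih:c}, the second is $\alpha_L$, and the third is the action. They show in turn that $\delta(L)=0$, that $\delta(A)=0$, and that $\delta(M)=0$.
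\end{proof}

\begin{corollary}\label{cor:simple}
An algebra with a faithful simple module is simple, and a simple algebra is exact.
\end{corollary}

\begin{proof}
Let $L$ be a faithful simple module, so that $A\neq0$, and let $I$ be a proper ideal. By Proposition~\ref{prop:key} we have $\ihom{L,A/I}\neq0$, so $L$ embeds in some $V\lact(A/I)$. Thus $LI=0$, and faithfulness gives $I=0$.

Now let $A$ be simple. Then every simple module $L$ is faithful, so $d(\ihom{L,-})$ is additive by Proposition~\ref{prop:key}. For a submodule $N\subseteq M$, the cokernel of the last arrow in the exact sequence
\[
0\to\ihom{L,N}\to\ihom{L,M}\to\ihom{L,M/N}
\]
therefore has dimension zero, and so vanishes. Hence $\ihom{L,-}$ is exact, and $P\lact L$ is projective for all $P\in\cp$. For any module $M$, a composition series exhibits $P\lact M$ as an iterated extension of such projective modules, so it is projective too.
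\end{proof}

\section{Nilpotent ideals}\label{sec:nil}

\subsection{The greatest nilpotent ideal}

Let $J=\bigcap_L\Ann(L)$, where $L$ runs over the simple modules.

\begin{proposition}\label{prop:J}
The ideal $J$ is the greatest nilpotent ideal of $A$, and $A/J$ is a finite product of simple algebras.
\end{proposition}

\begin{proof}
Multiplication by $J$ sends each term of a composition series of the module $A$ into the next smaller term, so $J^n=AJ^n=0$ for large $n$. If $I$ is a nilpotent ideal and $L$ is simple, then the submodule $LI$ cannot equal $L$. It is therefore zero, and $I\subseteq J$.

Let $I_1,\dots,I_r$ be the distinct annihilators of simple modules. Each algebra $A/I_j$ has a faithful simple module, so it is simple by Corollary~\ref{cor:simple}. The $A/I_j$ are thus simple $A$-bimodules, and they are pairwise non-isomorphic since $\Ann(A/I_j)=I_j$. The algebra morphism $A\to\prod_jA/I_j$ has kernel $J$. Its image is a subbimodule having all $r$ of the $A/I_j$ as composition factors, and hence is the whole product.
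\end{proof}

\subsection{Comparison with the \texorpdfstring{$\cC$}{C}-module radical}

A morphism $f\colon R\to R'$ of projective modules is \emph{radical}, meaning that it lies in the Jacobson radical of the category, if $\id_{R'}-fg$ is invertible for all $g\colon R'\to R$. As is well known, this holds if and only if $uf=0$ for every morphism $u$ from $R'$ to a simple module. Indeed, if all such $uf$ vanish, then $\id_{R'}-fg$ has zero cokernel and so is invertible. If some $uf$ is non-zero, then it is epic, so $u=ufg$ for some $g$, and $\id_{R'}-fg$ is not invertible.

\begin{definition}[{\cite[Definitions~5.1 and~6.9]{CSZ}}]\label{def:rad}
For $P,P'\in\cp$, let $\radca(P,P')$ consist of the module morphisms $f\colon P\lact A\to P'\lact A$ such that $Q\lact f$ is radical for all $Q\in\cp$. Fix an epimorphism $q\colon Q_0\to\unit$ with $Q_0\in\cp$. Then $\iradc(A)$ is the subobject of $A$ such that, for all $P\in\cp$,
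\begin{equation}\label{eq:rad}
\cC(P,\iradc(A))=\{\,(q\otimes A)\circ f\circ(P\otimes\eta)\mid f\in\radca(P,Q_0)\,\}.
\end{equation}
\end{definition}

There is at most one such subobject, because $\cC$ has enough projectives. The next lemma also proves its existence.

\begin{lemma}\label{lem:compare}
We have $\iradc(A)=J$.
\end{lemma}

\begin{proof}
We claim that $f\colon P\lact A\to P'\lact A$ lies in $\radca(P,P')$ if and only if $\im f\subseteq P'\otimes J$.

If $\im f\subseteq P'\otimes J$, then $\im(Q\lact f)\subseteq((Q\otimes P')\lact A)J$. Any morphism to a simple module $L$ sends the latter into $LJ=0$, so $Q\lact f$ is radical.

Conversely, let $f\in\radca(P,P')$ and let $L$ be simple. The object $Q=\ld{(P'\otimes\rd{L})}$ is projective, and $P'\lact\alpha_L\colon P'\lact A\to\rd{Q}\lact L$ is the mate of a morphism $u\colon Q\lact(P'\lact A)\to L$. So $(P'\lact\alpha_L)\circ f$ is the mate of $u\circ(Q\lact f)=0$, which means that $\im f\subseteq P'\otimes\Ann(L)$. Intersecting over the finitely many $L$ proves the claim.

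By the claim and \eqref{eq:adj}, the morphisms $f\circ(P\otimes\eta)$ in \eqref{eq:rad} are exactly the elements of $\cC(P,Q_0\otimes J)$. Since $q\otimes J$ is epic and $P$ is projective, the right-hand side of \eqref{eq:rad} is $\cC(P,J)$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
For an algebra $A$ in a finite tensor category $\cC$ over any field, each of the conditions below implies the others:
\begin{enumerate}[label=(\roman*)]
\item\label{m1} $A$ is exact;
\item\label{m2} $\iradc(A)=0$;
\item\label{m3} the only nilpotent ideal of $A$ is $0$;
\item\label{m4} $A$ is isomorphic to a product of finitely many simple algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:J} and Lemma~\ref{lem:compare}, both \ref{m2} and \ref{m3} say that $J=0$, and this implies \ref{m4}.

Assume \ref{m4}, say $A=\prod_jA_j$ with each $A_j$ simple. Then $\modca$ is the product of the categories $\operatorname{mod}_{\cC}(A_j)$, with $\cC$ acting componentwise. Each $A_j$ is exact by Corollary~\ref{cor:simple}, so \ref{m1} holds.

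Finally, assume \ref{m1}, let $I$ be an ideal, and take $0\neq P\in\cp$. As $P\lact(A/I)$ is projective, there is a retraction of modules $\rho\colon P\lact A\to P\lact I$. Then
\[
P\otimes I=\rho(P\otimes I)=\rho\bigl((P\lact A)I\bigr)=(P\lact I)I=P\otimes I^2.
\]
Hence $d(P)\,d(I/I^2)=0$, and so $I=I^2$. If $I$ is nilpotent, this forces $I=0$, which proves \ref{m3}.
\end{proof}

\end{document}
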